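\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title[The fundamental Hochschild class of $G_q$]{A trace formula for the fundamental Hochschild class of a $q$-deformed compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simply connected compact semisimple Lie group $G$ and every $q\in(0,1)$, we construct an equivariant spectral triple of dimension $\dim G$ over $\mathcal{O}(G_q)$ whose twisted character generates the fundamental Hochschild cohomology class.
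\end{abstract}
\maketitle

\section{Introduction}

Quantum groups and their homogeneous spaces resemble manifolds in two ways. They carry spectral triples \cite{cp,connes,ds,nt}, and they satisfy a twisted Poincar\'e duality in Hochschild (co)homology \cite{bz,hk}. On a spin manifold the two structures match. The Chern character of the Dirac operator is represented by a cyclic cocycle whose degree is the dimension, and the Hochschild class of this cocycle is integration of top forms. Kr\"ahmer and Wagner \cite{kw} asked to what extent spectral triples produce the fundamental Hochschild class of a quantum space, and proved that this happens for the standard Podle\'s sphere. We show that it happens for the quantum groups themselves, in all Lie types.

Let $G$ be a simply connected compact semisimple Lie group of rank $r$ and dimension $d$, let $q\in(0,1)$, and put $\A=\mathcal{O}(G_q)$. Then
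\begin{equation}\label{pd}
H^i(\A,\M)\simeq H_{d-i}(\A,{}_\sigma\M)
\end{equation}
for all bimodules $\M$, where $\sigma$ is the inverse of the modular automorphism of the Haar state (\cite{bz}, see also Lemma~\ref{duality}). The space $H_d(\A,{}_\sigma\A)$ is one-dimensional. As in \cite{kw}, a nonzero element of its dual, which is unique up to a scalar, is called the \emph{fundamental Hochschild cohomology class}.

In Section~\ref{triple} we define commuting operators on $\Hi=L^2(G_q)$: number operators $L_1,\dots,L_r$, symmetries $F_1,\dots,F_r$, and a positive operator $\Xi$ that implements $\sigma$. With self-adjoint Clifford generators $\gamma_1,\dots,\gamma_r$ acting on their spinor space $\mathbb{S}$, we put
$$
D=\sum_{j=1}^r(L_j+1)F_j\otimes\gamma_j .
$$
Let $\alpha_j$ be the simple roots and $\rho$ the half-sum of the positive roots. Fix an odd integer $m$ such that
\begin{equation}\label{m}
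m(\rho,\alpha_j)>4(\rho,\rho)\quad\text{for all }j,
\end{equation}
and put $p=rm$. Let $\mathrm{Sh}$ be the set of sequences $\mathbf{j}=(j_1,\dots,j_p)$ in which each of $1,\dots,r$ occurs $m$ times. Define $\mathrm{sgn}(\mathbf{j})$ by the parity of the number of inversions.

\begin{thm}\label{main}
For all $G$ and $q$ as above, the following holds.
\begin{enumerate}
\item $(\A,\Hi\otimes\mathbb{S},D)$ is a spectral triple, equivariant under left translations by $G_q$ and right translations by the maximal torus. The operator $|D|^{-s}$ is of trace class if and only if $\mathrm{Re}\,s>d$.
\item For $a_0,\dots,a_p\in\A$, the operators in
$$
\Ch(a_0,\dots,a_p):=\sum_{\mathbf{j}\in\mathrm{Sh}}\mathrm{sgn}(\mathbf{j})\,
\tr_\Hi\bigl(\Xi\,a_0[F_{j_1},a_1]\cdots[F_{j_p},a_p]\bigr)
$$
are of trace class, and $\Ch$ is a $\sigma$-twisted cyclic cocycle.
\item The periodic class of $\Ch$ contains a twisted cyclic cocycle of degree $d$, and none of smaller degree. Every cyclic cocycle of degree $d$ in this class represents the fundamental Hochschild cohomology class of $\A$.
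\end{enumerate}
\end{thm}

For $G=\SU(2)$, the operator $D$ is up to conventions that of Chakraborty and Pal \cite{cp}, and $\Ch$ is the Chern character of $F=\mathrm{sign}\,D$ with the weight $\Xi$ inserted. Here we can take $p=d=3$, so $\tr(\Xi a_0[F,a_1][F,a_2][F,a_3])$ is itself a fundamental cocycle. In higher rank $\Ch$ is a shuffle product of $r$ such expressions, and its reduction to degree $d$ is homological rather than explicit.

We now describe earlier work. Feng and Tsygan \cite{ft} found that the untwisted Hochschild homology of a quantum group vanishes above the rank. Accordingly, Connes \cite{connes} could reduce the untwisted character of the Chakraborty--Pal triple to degree one. The twisted class in degree $d$ was found by Hadfield and Kr\"ahmer \cite{hk} for $\SU(2)$ and by Brown and Zhang \cite{bz} in general. The result closest to ours is due to Kr\"ahmer, Rennie and Senior \cite{krs}. They obtained the fundamental cocycle of $\SU_q(2)$ as a residue, but from an operator with unbounded commutators. Twisted characters of Fredholm modules over $\SU_q(2)$ and the Podle\'s spheres were studied in \cite{rsy}. In higher rank, Neshveyev and Tuset \cite{nt} constructed Dirac operators on all $G_q$, and Matassa \cite{mat} found nontrivial twisted classes of degree two on quantum flag manifolds. We know of no earlier result that links a spectral triple to the fundamental class of $G_q$ when $r>1$. Our operator differs from that of \cite{nt}, and we do not compare their K-homology classes.

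The method of \cite{kw} does not carry over. By Proposition~\ref{nogo}, no norm-continuous functional of $a_0[D,a_1]\cdots[D,a_d]$ is a nonzero $\sigma$-twisted cocycle on $\A$, whatever the spectral triple. Instead we let the twist vary over a complex torus. The homology of the invariant chains is then supported at points $z_w$ indexed by the Weyl group, and $z_w$ contributes in degree twice the length of $w$ (Proposition~\ref{homology}). By Weyl's formula, the character of the joint $+1$-eigenspace of the $F_j$ has poles at the same points. A transgression (Proposition~\ref{trans}) ties the value of $\Ch$ on the fundamental cycle to the residue at the point given by the longest element.

Section~\ref{background} fixes notation, defines the operators, and states the results we quote. Section~\ref{results} contains the proofs and ends with that of Theorem~\ref{main}.

\section{Background}\label{background}

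\subsection{The algebras $\U_q(\mathfrak g)$ and $\mathcal{O}(G_q)$}
We refer to \cite{ks,vy} for this subsection. Let $\Gamma$ be the weight lattice, $\Gamma^+$ the set of dominant weights, and $\omega_j$ the fundamental weights. Let $W$ be the Weyl group, with length function $\ell$ and longest element $w_0$. We put $N=\ell(w_0)$, so that $d=2N+r$.

The Hopf $*$-algebra $\U=\U_q(\mathfrak g)$ has generators $E_j^\pm$, $K_j^{\pm1}$ with
$$
(E_j^+)^*=E_j^-,\qquad \Delta(E_j^\pm)=E_j^\pm\otimes K_j+K_j^{-1}\otimes E_j^\pm,
$$
where $K_j$ acts on vectors of weight $\mu$ by $q^{(\mu,\alpha_j)/2}$. Let $V_\lambda$ be the irreducible unitary module with highest weight $\lambda$ and unit highest weight vector $\eta_\lambda$. Its quantum dimension is
\begin{equation}\label{weyl}
\dim_qV_\lambda=\frac{\sum_w(-1)^{\ell(w)}q^{-2(\lambda+\rho,w\rho)}}{\sum_w(-1)^{\ell(w)}q^{-2(\rho,w\rho)}},
\end{equation}
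which lies between two constant multiples of $q^{-2(\lambda,\rho)}$.

The algebra $\A$ is spanned by the matrix coefficients $u_{\eta,v}=\langle\eta,\cdot\,v\rangle$, and $u_{\eta,v}u_{\eta',v'}=u_{\eta\otimes\eta',v\otimes v'}$. For weight vectors $\eta,v$ we call $(\wt\eta,\wt v)$ the \emph{biweight} of $u_{\eta,v}$ and $\wt v$ its \emph{right weight}. If $\eta$ runs through an orthonormal weight basis of $V_\lambda$, then
\begin{equation}\label{unit}
\sum_\eta u_{\eta,\eta_\lambda}^*u_{\eta,\eta_\lambda}=1,\qquad
\sum_\eta q^{2(\wt\eta-\lambda,\rho)}u_{\eta,\eta_\lambda}u_{\eta,\eta_\lambda}^*=1 .
\end{equation}
For $a$ of biweight $(\nu,\mu)$ we have $S^2(a)=q^{2(\nu-\mu,\rho)}a$, and we put
$$
\sigma(a)=q^{2(\nu+\mu,\rho)}a .
$$
Thus $\sigma(a)=S^2(a_{(1)})\chi(a_{(2)})$, where $\chi=\varepsilon\circ\sigma$ and $\varepsilon$ is the counit.

\subsection{The spectral triple}\label{triple}
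Let $\Hi$ be the completion of $\A$ with respect to the Haar state, with $\A$ acting by left multiplication. It is the orthogonal sum of the spaces $\Hi_\lambda$ of matrix coefficients of $V_\lambda$. Orthonormal weight bases of $V_\lambda$ yield an orthogonal basis of $\Hi_\lambda$, with
\begin{equation}\label{haar}
\|u_{\eta,v}\|^2=q^{-2(\wt\eta,\rho)}/\dim_qV_\lambda .
\end{equation}
We write $\Hi^\mu$ for the closed subspace of right weight $\mu$. A fixed $a\in\A$ changes $\lambda$ and $\mu$ only by bounded amounts.

Let $V_\lambda^j\subset V_\lambda$ be spanned by the weight vectors $v$ for which $\lambda-\wt v$ does not involve $\alpha_j$, and let $P_j$ be the orthogonal projection onto it. For $u_{\eta,v}\in\Hi_\lambda$ we define
\begin{gather*}
P_ju_{\eta,v}=u_{\eta,P_jv},\qquad F_j=2P_j-1,\qquad L_ju_{\eta,v}=(\lambda,\alpha_j^\vee)\,u_{\eta,v},\\
\Xi\,u_{\eta,v}=q^{-2(\wt\eta+\wt v,\rho)}u_{\eta,v}.
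\end{gather*}
These operators are diagonal in the above basis, and $\sigma(a)=\Xi^{-1}a\Xi$. The $P_j$ and $L_j$ commute with left translations and with the right action of the maximal torus. The product $P=P_1\cdots P_r$ projects onto the closed span of the $u_{\eta,\eta_\lambda}$, which is an analogue of the Hardy space.

\subsection{Twisted cyclic homology}
On the normalised chains $\A\otimes(\A/\C)^{\otimes n}$, let
\begin{align*}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(\dots,a_ia_{i+1},\dots)+(-1)^n(\sigma(a_n)a_0,a_1,\dots,a_{n-1}),\\
B(a_0,\dots,a_n)&=\sum_{i=0}^n(-1)^{ni}(1,\sigma(a_{n-i+1}),\dots,\sigma(a_n),a_0,\dots,a_{n-i}).
\end{align*}
The $\sigma$-invariant chains form a mixed complex whose $b$-homology is $H_\bullet(\A,{}_\sigma\A)$, see \cite{hk,kmt}. A \emph{twisted cyclic cocycle} is a cochain $\varphi$ with $\varphi b=0$ and
$$
\varphi(a_0,\dots,a_n)=(-1)^n\varphi(\sigma(a_n),a_0,\dots,a_{n-1}).
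$$
Two cocycles have the same \emph{periodic class} if they differ by $\psi(b+B)$, where $\psi$ has finitely many components.

For a mixed complex $\Cc$, we write $\Cc^-_n=\prod_{k\ge0}\Cc_{n+2k}$ for the negative cyclic complex. Its differential is $b+B$, and its homology is denoted by $HC_n^-(\Cc)$.

\subsection{The big cell}\label{cell}
The elements $a_\lambda=u_{\eta_\lambda,\eta_\lambda}$ satisfy $a_\lambda a_\mu=a_{\lambda+\mu}$ and form an Ore set in $\A$. We use two known facts about the localisation $\A_{\mathrm{loc}}\supset\A$.

The first is the quantum Gauss decomposition, see \cite[Chapter 9]{jos} and \cite{dcl}, which is dual to the triangular decomposition of $\U$. The elements $a_\lambda^{-1}u_{\eta,\eta_\lambda}$ span a subalgebra $\Nn^-$, and the elements $a_\lambda^{-1}u_{\eta_\lambda,v}$ span a subalgebra $\Nn^+$ that commutes with it. With $\Nn=\Nn^-\otimes\Nn^+$, one has
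\begin{equation}\label{gauss}
\A_{\mathrm{loc}}=\bigoplus_{\lambda\in\Gamma}a_\lambda\Nn,\qquad
a_\lambda^{-1}xa_\lambda=q^{(\lambda,\beta+\beta')}x
\end{equation}
for $x\in\Nn$ of biweight $(-\beta,-\beta')$. Here $\beta$ and $\beta'$ are the degrees in $\Nn^-$ and $\Nn^+$. As graded algebras, both $\Nn^\pm$ are isomorphic to the positive part $\U_q(\mathfrak n)$ of $\U$, up to a twist of the product by a bicharacter.

The second is the quantum version of Kostant's theorem, which follows from the Bernstein--Gelfand--Gelfand resolution \cite{heko}. The space $\Tor_k^{\Nn^\pm}(\C,\C)$ has a basis indexed by the $w\in W$ of length $k$, and the basis vector indexed by $w$ has degree $\rho-w\rho$.

\section{Results}\label{results}

Throughout, $C$ denotes a constant that is independent of the weights $\lambda$ and $\mu$ and may change from line to line.

\subsection{A remark on bounded functionals}
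We first explain why Theorem~\ref{main} cannot have the form of the theorem in \cite{kw}.

\begin{prop}\label{nogo}
Let $D'$ be the operator of any spectral triple over $\A$, and let $T$ be a norm-continuous functional on the bounded operators. If $\varphi=T(a_0[D',a_1]\cdots[D',a_n])$ satisfies $\varphi b=0$, then $\varphi=0$.
\end{prop}
\begin{proof}
The operators $a_0[D',a_1]\cdots[D',a_n]$ span a bimodule. The condition $\varphi b=0$ says that $T(xa)=T(\sigma(a)x)$ for $x$ in this bimodule and $a\in\A$. By \eqref{unit} with $\lambda=\rho$,
$$
T(x)=q^{4(\rho,\rho)}\,T(\Phi(x)),\qquad
\Phi(x)=\sum_\eta q^{2(\wt\eta-\rho,\rho)}u_{\eta,\eta_\rho}\,x\,u_{\eta,\eta_\rho}^* .
$$
The map $\Phi$ is unital and completely positive, hence contractive. Iteration gives $T(x)=0$.
\end{proof}

\subsection{Estimating the commutators}
The following lemma is the only analytic input.

\begin{lemma}\label{comm}
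For $a\in\A$, the restriction of $[F_j,a]$ to $\Hi_\lambda$ has norm at most $Cq^{(\lambda,\alpha_j)}$.
\end{lemma}
\begin{proof}
Fix $\kappa\in\Gamma^+$. We first show that every isometric intertwiner $\iota:V_\nu\to V_\kappa\otimes V_\lambda$ satisfies
\begin{equation}\label{top}
\|(1-P_j)\iota^*x\|\le Cq^{(\lambda,\alpha_j)}\|x\|,\qquad x\in V_\kappa\otimes V_\lambda^j .
\end{equation}
Let $\U_j$ be the Levi subalgebra obtained by omitting $E_j^\pm$, and let $\rho_j$ be its half-sum of positive roots. Put $Q(\nu)=(\nu,\nu+2\rho)$ and $Q_j(\nu)=(\nu,\nu+2\rho_j)$. The space $V_\lambda^j$ is an irreducible $\U_j$-module, and $(1-P_j)\iota^*$ is $\U_j$-linear. So we may assume that $x$ is a unit $\U_j$-highest weight vector in $V'\otimes V_\lambda^j$, where $V'\subset V_\kappa$ is an irreducible $\U_j$-summand. Let $\kappa'$ be the highest weight of $V'$. The weight of $x$ is $\lambda+\delta$ for a weight $\delta$ of $V'$.

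One of the two braidings $R:V_\kappa\otimes V_\lambda\to V_\lambda\otimes V_\kappa$ is composed of the flip, the diagonal operator $q^{-(\mathrm{wt},\mathrm{wt})}$, and the quasi-R-matrix that raises weights in $V_\lambda$. The operator $R^*R$ acts on the isotypic component of type $\nu$ by $q^{Q(\kappa)+Q(\lambda)-Q(\nu)}$, see \cite{ks,vy}. The raising operators that involve $\alpha_j$ annihilate $V_\lambda^j$, so $R$ acts on $x$ as the corresponding braiding of $\U_j$. Computing $\|Rx\|^2$ in both ways gives
$$
\|\iota^*x\|^2\,q^{Q(\kappa)+Q(\lambda)-Q(\nu)}\le\|Rx\|^2=q^{Q_j(\kappa')+Q_j(\lambda)-Q_j(\lambda+\delta)} .
$$
The numbers $Q(\lambda+\delta)-Q(\lambda)$ and $Q_j(\lambda+\delta)-Q_j(\lambda)$ differ by $2(\delta,\rho-\rho_j)$, which is bounded. Hence
$$
\|\iota^*x\|^2\le Cq^{Q(\nu)-Q(\lambda+\delta)} .
$$
If $(1-P_j)\iota^*x\ne0$, then $\beta=\nu-\lambda-\delta$ is a sum of simple roots that involves $\alpha_j$. It is bounded, because $\nu-\lambda$ is a weight of $V_\kappa$. Therefore
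$$
Q(\nu)-Q(\lambda+\delta)\ge2(\lambda,\beta)-C\ge2(\lambda,\alpha_j)-C,
$$
and \eqref{top} follows.

Now let $a=u_{\xi,v'}$ with weight vectors $\xi,v'\in V_\kappa$. Then
$$
a\,u_{\eta,v}=\sum_\iota u_{\iota^*(\xi\otimes\eta),\,\iota^*(v'\otimes v)},
$$
where $\iota$ runs through the summands of $V_\kappa\otimes V_\lambda$, of which there are at most $\dim V_\kappa$. The factors in \eqref{haar} change only by bounded ratios. So \eqref{top} gives the required bound for $(1-P_j)aP_j$, and by linearity it holds for all $a\in\A$. Applying it to $a^*$ and taking adjoints gives the bound for $P_ja(1-P_j)$.
\end{proof}

\subsection{A twisted trace with values in formal series}
Let $\Lambda=\C[\Gamma]$, with basis $z^\mu$ and variables $z_j=z^{\omega_j}$. Let $\mathfrak m\subset\Lambda$ be the ideal generated by the $z_j-1$. We deform $\sigma$ to an automorphism of $\A\otimes\Lambda$ by putting
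$$
\sigma_z(a)=z^{-\mu}\sigma(a)\qquad\text{for $a$ of right weight $\mu$.}
$$
We write $b_z$ and $B_z$ for the operators $b$ and $B$ with $\sigma_z$ in place of $\sigma$. They make the chains of total biweight zero, tensored with $\Lambda$, a mixed complex.

For $J\subset[r]:=\{1,\dots,r\}$, let $\Ss_J$ be the $\Lambda$-module of series $\sum_\mu s_\mu z^\mu$ that are supported in a translate of $\Gamma^+$ and satisfy
$$
|s_\mu|\le C\,q^{-4(\mu,\rho)}\prod_{j\in J}q^{m(\mu,\alpha_j)} .
$$
This bound grows exponentially in the direction $\omega_j$ if $j\notin J$. It decays exponentially in that direction if $j\in J$, by \eqref{m} and $(\omega_j,\rho)\le(\rho,\rho)$. We need three consequences.
\begin{itemize}
\item[(S1)] If $j\notin J$, then $z_j-1$ is invertible on $\Ss_J$. The inverse is given by partial sums.
\item[(S2)] Series in $\Ss_{[r]}$ converge absolutely at $z=1$, and those that vanish there lie in $\mathfrak m\Ss_{[r]}$. To see this, divide by one $z_j-1$ at a time, using tail sums.
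\item[(S3)] If $s\in\sum_j\Ss_{\{j\}}$, then $s_{n\rho}\to0$ as $n\to\infty$. This is condition \eqref{m}.
\end{itemize}

A \emph{word} is a product of elements of $\A$, projections $P_j$, and commutators $[F_j,a]$. We call it \emph{complete} if each $j\in[r]$ occurs in at least one factor.

\begin{lemma}\label{trace}
Let $x$ be a complete word with $k_j$ factors of the form $[F_j,a]$. The restriction of $\Xi x$ to $\Hi^\mu$ has finite rank and vanishes for $\mu$ outside a translate of $\Gamma^+$. Its trace norm is at most
$$
C\,q^{-4(\mu,\rho)}\prod_jq^{k_j(\mu,\alpha_j)} .
$$
With $\Pi_\mu$ the projection onto $\Hi^\mu$, the series
$$
\tau(x)=\sum_\mu\tr(\Pi_\mu\Xi x\Pi_\mu)\,z^\mu\in\Ss_\emptyset
$$
satisfies $\tau(xy)=\tau(\sigma_z(y)x)$ whenever $xy$ is a complete word. Here $\sigma_z$ fixes the $P_j$.
\end{lemma}
\begin{proof}
On the range of $P_j$, the coefficient of $\alpha_j$ in $\lambda-\mu$ is zero. Each factor of $x$ changes $\lambda$ and $\mu$ by bounded amounts. Since $x$ is complete, it therefore annihilates $\Hi_\lambda\cap\Hi^\mu$ unless $|\lambda-\mu|\le C$. This proves the first two claims. By Lemma~\ref{comm} it also gives $\|x\Pi_\mu\|\le C\prod_jq^{k_j(\mu,\alpha_j)}$.

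The range of $x\Pi_\mu$ lies in a bounded number of spaces $\Hi_\lambda\cap\Hi^{\mu'}$, with $\lambda$ and $\mu'$ at bounded distance from $\mu$. The multiplicity of $\mu'$ in $V_\lambda$ is then bounded. So the trace of $\Xi$ on each of these spaces is at most $Cq^{-2(\mu,\rho)}\dim_qV_\lambda\le Cq^{-4(\mu,\rho)}$. This proves the estimate.

For the last claim, expand the commutators and move one factor at a time. A factor $P_j$ commutes with $\Xi$ and $\Pi_\mu$. For $a$ of right weight $\kappa$, we have
$$
\tr(\Pi_\mu\Xi xa\Pi_\mu)=\tr(\Pi_{\mu+\kappa}\Xi\sigma(a)x\Pi_{\mu+\kappa}).\qedhere
$$
\end{proof}

Let $\Ch_z$ be defined like $\Ch$, with $\tau$ in place of $\tr(\Xi\,\cdot)$. By Lemma~\ref{trace} it takes values in $\Ss_{[r]}$, and its value at $z=1$ is $\Ch$.

The word $P$ is complete, and \eqref{weyl} gives
\begin{equation}\label{hardy}
\tau(P)=\sum_{\mu\in\Gamma^+}q^{-2(\mu,\rho)}\dim_qV_\mu\;z^\mu
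=\sum_{\mu\in\Gamma^+}\Bigl(\sum_{w\in W}g_w\,z_w^{-\mu}\Bigr)z^\mu .
\end{equation}
Here the constants $g_w$ are all nonzero, and $z_w$ is the character of $\Gamma$ given by
$$
z_w^\mu=q^{2(\mu,\rho+w\rho)} .
$$
The points $z_w$ are distinct, and $z_{w_0}=1$.

\subsection{Transgression}
The $r$-th tensor power of the complex $\mathrm{id}:\C\to\C$, placed in degrees $1$ and $0$, has a basis $e_J$, $J\subset[r]$. Its differential is $\partial e_J=\sum_{j\in J}\pm e_{J\setminus j}$. Since $\Ss_J\subset\Ss_{J\setminus j}$, we obtain a complex of $\Lambda$-modules
$$
\Ss_\bullet=\bigoplus_J\Ss_Je_J,\qquad\deg e_J=|J| .
$$

\begin{prop}\label{trans}
There is a $\Lambda$-linear map $\Psi=\sum_J\Psi_Je_J$ from the chains of biweight zero, tensored with $\Lambda$, to $\Ss_\bullet$ that vanishes in degrees above $p$ and satisfies
$$
\partial\Psi=\Psi(b_z+B_z).
$$
Moreover, $\Psi_{[r]}$ is a nonzero constant multiple of $\Ch_z$, and $\Psi_\emptyset(1)=\pm2^r\tau(P)$.
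\end{prop}
\begin{proof}
We use the formula of Jaffe, Le\'sniewski and Osterwalder \cite{jlo} for a superconnection, as in \cite{gor}. We then truncate it in each of $r$ directions, in the spirit of \cite{cm}.

\emph{The trace.} Let $\epsilon_1,\dots,\epsilon_r$ be central variables with $\epsilon_j^2=\epsilon_j$. Let $\mathcal R$ be the $\Lambda$-algebra generated by $\A$ and the commuting symmetries $\hat F_j=2\epsilon_jP_j-1$. The coefficient of $\epsilon_1\cdots\epsilon_r$ in an element of $\mathcal R$ is a combination of complete words. Applying $\tau$ to it defines a $\sigma_z$-twisted trace $\hat\tau$ on $\mathcal R$.

Let $\Omega$ be the graded tensor product of the differential forms on $\mathbb R^r$, the Clifford algebra with odd generators $\gamma_j$, $\gamma_j^2=1$, and the even algebra $\mathcal R$. Taking the coefficient of $\gamma_1\cdots\gamma_r$ and applying $\hat\tau$ gives a twisted graded trace $\mathrm{Str}$ on $\Omega$, with values in forms tensored with $\Ss_\emptyset$.

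\emph{The form-valued cochain.} With coordinates $t_j$ on $\mathbb R^r$ and exterior derivative $\mathrm d$, put
$$
\mathbb F=\sum_jt_j\gamma_j\hat F_j,\qquad\nabla=\mathrm d+[\mathbb F,\cdot\,],\qquad
\Theta=|t|^2+\sum_j\mathrm dt_j\,\gamma_j\hat F_j,
$$
where the commutator is graded. Since $\mathbb F^2=|t|^2$, we have $\Theta=\mathrm d\mathbb F+\mathbb F^2$. Hence $\nabla^2=[\Theta,\cdot\,]$, $\nabla\Theta=0$ and $\mathrm{Str}\,\nabla=\mathrm d\,\mathrm{Str}$. Integrating over the standard simplex, define
$$
\langle x_0,\dots,x_n\rangle=\int\mathrm{Str}\bigl(x_0e^{-s_0\Theta}\cdots x_ne^{-s_n\Theta}\bigr)\,ds
$$
and $\Psi'(a_0,\dots,a_n)=\langle a_0,\nabla a_1,\dots,\nabla a_n\rangle$. Then $\mathrm d\Psi'(a_0,\dots,a_n)$ equals
$$
\langle\nabla a_0,\dots,\nabla a_n\rangle+\sum_{i=1}^n(-1)^{i-1}\langle a_0,\nabla a_1,\dots,[\Theta,a_i],\dots,\nabla a_n\rangle .
$$
The first term is the sum of the $n+1$ brackets obtained by inserting $1$ after one of the entries. Rotating this $1$ to the front shows that it equals $\Psi'B_z(a_0,\dots,a_n)$. In the second term we use
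$$
\int_0^se^{-s'\Theta}[\Theta,a]e^{-(s-s')\Theta}\,ds'=ae^{-s\Theta}-e^{-s\Theta}a .
$$
By the Leibniz rule and the twisted trace property, the result is $\Psi'b_z(a_0,\dots,a_n)$. Thus $\mathrm d\Psi'=\Psi'(b_z+B_z)$.

\emph{Truncation.} Apart from the overall factor $e^{-|t|^2}$, each $t_j$ and each $\mathrm dt_j$ is accompanied by one $\gamma_j$. Therefore $\Psi'$ takes values in $\Ss_\emptyset\otimes\mathcal D^{\otimes r}$, where $\mathcal D$ is the one-variable complex
$$
\mathrm d:\ e^{-t^2}t\,\C[t^2]\longrightarrow e^{-t^2}\C[t^2]\,\mathrm dt .
$$
Put $h_i=(2i-1)!!/2^i$, so that $h_0=1$ and $2h_{i+1}=(2i+1)h_i$. Define
$$
I(e^{-t^2}t^k)=m\,h_{(m-1)/2}\,\delta_{km},\qquad
I(e^{-t^2}t^{2i}\,\mathrm dt)=\begin{cases}h_i,&2i<m,\\0,&2i>m.\end{cases}
$$
The recursion for $h_i$ shows that $I$ is a chain map from $\mathcal D$ to $\mathrm{id}:\C\to\C$. We put $\Psi=I^{\otimes r}\Psi'$.

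Every term of $\Psi_J$ contains exactly $m$ commutators with $F_j$ if $j\in J$, and fewer than $m$ if $j\notin J$. So $\Psi$ vanishes in degrees above $p$, and $\Psi_J$ takes values in $\Ss_J$ by Lemma~\ref{trace}. The component $\Psi_{[r]}$ is a nonzero multiple of the coefficient of $t_1^m\cdots t_r^m$ in $\mathrm{Str}(a_0[\mathbb F,a_1]\cdots[\mathbb F,a_p])$, and this coefficient is $\Ch_z$. Finally,
$$
\Psi_\emptyset(1)=\pm\hat\tau(\hat F_1\cdots\hat F_r)=\pm2^r\tau(P).\qedhere
$$
\end{proof}

\subsection{The homology of invariant chains}
The coproduct defines a diagonal left coaction on chains. Let $\Cc_n$ be the space of invariant $n$-chains of total right weight zero, tensored with $\Lambda$. These chains have biweight zero.

If $\sum x\otimes y$ is invariant, with $y\in\A$ the last tensor factor, then so is $\sum S^2(y)\otimes x$. The automorphism $\sigma_z$ differs from $S^2$ by a right translation. Hence $\Cc$ is stable under $b_z$ and $B_z$, compare \cite{kr}. Let $\C_w$ be the one-dimensional $\Lambda$-module given by the point $z_w$. The use of Kostant's theorem in computations like the next one goes back to \cite{ft}.

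\begin{prop}\label{homology}
As $\Lambda$-modules, $H_n(\Cc,b_z)\simeq\bigoplus_{2\ell(w)=n}\C_w$.
\end{prop}
\begin{proof}
By the fundamental theorem on Hopf modules, applying $\varepsilon$ to $a_0$ identifies the invariant $n$-chains with $(\A/\C)^{\otimes n}$. It turns $b_z$ into the differential of the bar complex for $\Tor^\A(\C,\Lambda)$, where $\A$ acts on $\C$ by $\varepsilon$ and on $\Lambda$ by $\varepsilon\circ\sigma_z$. The condition on the right weight selects the direct summand on which the two components of the biweight agree.

The element $a_\lambda$ acts on $\C$ by $1$ and on $\Lambda$ by the unit $q^{4(\lambda,\rho)}z^{-\lambda}$. So we may replace $\A$ by its flat localisation $\A_{\mathrm{loc}}$. By \eqref{gauss} we have $\Lambda\simeq\A_{\mathrm{loc}}\otimes_\Nn\C$, and hence
$$
\Tor^\A(\C,\Lambda)\simeq\Tor^\Nn(\C,\C)\simeq\Tor^{\Nn^-}(\C,\C)\otimes\Tor^{\Nn^+}(\C,\C).
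$$
By Kostant's theorem, this space has a basis indexed by pairs $(w,w')$, of degree $\ell(w)+\ell(w')$ and biweight $(w\rho-\rho,w'\rho-\rho)$. Our summand is spanned by the pairs with $w=w'$.

Multiplication by $q^{4(\lambda,\rho)}z^{-\lambda}$ on $\Lambda$ corresponds to right multiplication by $a_\lambda$ on the induced module. On $\Tor^\Nn(\C,\C)$ it therefore acts through the automorphism $x\mapsto a_\lambda^{-1}xa_\lambda$. By \eqref{gauss}, this multiplies the basis vector $(w,w)$ by $q^{2(\lambda,\rho-w\rho)}$. So $z^\lambda$ acts on that vector by $q^{2(\lambda,\rho+w\rho)}=z_w^\lambda$.
\end{proof}

The next lemma is known for generic $q$ \cite{bz,gz}. We include the argument in order to cover all $q\in(0,1)$ and to identify the twist in our conventions.

\begin{lemma}\label{duality}
The duality \eqref{pd} holds, and $H_d(\A,{}_\sigma\A)\simeq\C$.
\end{lemma}
\begin{proof}
Brown and Zhang \cite{bz} prove \eqref{pd} for Noetherian Hopf algebras with bijective antipode that are Artin--Schelter regular of dimension $d$. The twist is $a\mapsto S^2(a_{(1)})\chi'(a_{(2)})$, where $\chi'$ is the unique character with $\Tor_d^\A(\C,\C_{\chi'})\ne0$.

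The algebra $\A$ is Noetherian and has a filtration whose associated graded algebra is a quotient of a quantum affine space \cite[I.8.17--18]{bg}. Hence the spaces $\Ext^i_\A(\C,\A)$ are finite-dimensional on either side, because this holds for the graded algebra \cite[Section 8]{az}.

We have $\Tor^\A(\C,M)=\Tor^{\A_{\mathrm{loc}}}(\C,\A_{\mathrm{loc}}\otimes_\A M)$ for every module $M$. By Section~\ref{cell} this vanishes above degree $2N+r=d$. Since $\Cc$ is free over $\Lambda$, Proposition~\ref{homology} gives
$$
H_d(\Cc/\mathfrak m\Cc,b)\simeq\Tor_r^\Lambda(\C_{w_0},\C_{w_0})\simeq\C,
$$
so $\Tor_d^\A(\C,\C_\chi)\ne0$. Thus the trivial module has projective dimension $d$, and so $\A$ has global dimension $d$.

For finite-dimensional $V$ one has $\Ext^k_\A(V,\A)\simeq V^*\otimes\Ext^k_\A(\C,\A)$. So in the biduality spectral sequence $\Ext^k(\Ext^i(\C,\A),\A)\Rightarrow\C$, the terms at $(k_{\max},i_{\min})$ and $(k_{\min},i_{\max})$ are nonzero and survive. Hence only one $\Ext^i_\A(\C,\A)$ is nonzero, and it is one-dimensional. This is Artin--Schelter regularity. Moreover $\chi'=\chi$, so the twist is $\sigma$.

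By \eqref{pd}, $H_d(\A,{}_\sigma\A)$ is isomorphic to the centre of $\A$. A central element commutes with $a_\rho$, so by \eqref{gauss} it is a combination of the $a_\lambda$. It also commutes with $\Nn$, so it is a scalar.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(1) The commutators $[L_j,a]$ are bounded, because $a$ changes $\lambda$ by a bounded amount. By Lemma~\ref{comm}, so is
$$
[D,a]=\sum_j\bigl([L_j,a]F_j+(L_j+1)[F_j,a]\bigr)\otimes\gamma_j .
$$
We have $D^2=\sum_j(L_j+1)^2$, and $\dim\Hi_\lambda=(\dim V_\lambda)^2$ is a polynomial of degree $2N$ in $\lambda$. Hence $|D|^{-s}$ is of trace class exactly when $\mathrm{Re}\,s>2N+r=d$. Equivariance was noted in Section~\ref{triple}.

\smallskip
(2) The trace class property follows from Lemma~\ref{trace} and \eqref{m}. The cochain $\Ch$ vanishes on chains of nonzero biweight. The top component of the identity in Proposition~\ref{trans} gives $\Ch\,b=\Ch\,B=0$. Since $\mathbb F^2$ is central, $[\mathbb F,a_1]\cdots[\mathbb F,a_p]$ is a graded commutator with $\mathbb F$, and so $\Ch(1,a_1,\dots,a_p)=0$. The equation $\Ch\,b(1,a_0,\dots,a_p)=0$ now says that $\Ch$ is twisted cyclic.

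\smallskip
(3) We construct a negative cyclic cycle of degree $d$ on which $\Ch$ does not vanish.

\emph{Step 1: a cycle of degree $2N$.} By Proposition~\ref{homology}, the $b_z$-homology of $\Cc$ lies in even degrees at most $2N$. So the spectral sequence for $HC^-_n(\Cc)$ degenerates, and $HC_n^-(\Cc)$ has a finite filtration with quotients $H_{n+2k}(\Cc,b_z)$, $k\ge0$. As the points $z_w$ are distinct, we obtain
$$
HC_0^-(\Cc)=\bigoplus_w\C_w,\qquad HC^-_{2N}(\Cc)=\C_{w_0},\qquad HC_n^-(\Cc)=0\quad(n>2N).
$$
The inclusion $\Cc^-_{2N}\subset\Cc_0^-$ identifies the second module with the corresponding summand of the first.

Choose $f\in\Lambda$ with $f(z_{w_0})=1$ and $f(z_w)=0$ for $w\ne w_0$. The invariant $0$-chain $1$ is a cycle in $\Cc_0^-$, and the class of $f\cdot1$ lies in $\C_{w_0}$. So $f\cdot1$ is homologous to a cycle $x\in\Cc_{2N}^-$. By Proposition~\ref{trans},
$$
\Psi_\emptyset(x)\equiv\pm2^rf\,\tau(P)\quad\text{modulo }\sum_j\Ss_{\{j\}} .
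$$
By \eqref{hardy}, the coefficient of $z^{n\rho}$ in $f\,\tau(P)$ is for large $n$ equal to
$$
\sum_wg_wf(z_w)z_w^{-n\rho}=g_{w_0}\ne0 .
$$
Thus (S3) implies
\begin{equation}\label{pole}
\Psi_\emptyset(x)\notin\sum_j\Ss_{\{j\}} .
\end{equation}

\emph{Step 2: a cycle of degree $d$.} Let $\Kk_\bullet=\bigoplus_J\Lambda e_J$ be the Koszul complex of the sequence $z_1-1,\dots,z_r-1$. The ideal $\mathfrak m$ annihilates the class of $x$ in $HC^-_{2N}(\Cc)$, and there is no homology in higher degrees. Hence there is a $\Lambda$-linear chain map
$$
y:\Kk_\bullet\to\Cc^-_{2N+\bullet},\qquad y(e_\emptyset)=x .
$$
The boundary of $y(e_{[r]})$ lies in $\mathfrak m\Cc^-$. Evaluating $y(e_{[r]})$ at $z=1$ therefore gives a $\sigma$-twisted cycle
$$
c=(c_d,c_{d+2},\dots),\qquad(b+B)c=0 .
$$
In particular, $c_d$ is a Hochschild cycle.

\emph{Step 3: $\Ch(c)\ne0$.} Let $Y$ be the part of $\Psi\circ y$ that maps $\Kk_k$ to $\Ss_k$ for each $k$. Both differentials have degree $-1$, so $Y:\Kk_\bullet\to\Ss_\bullet$ is a chain map. We have $Y(e_\emptyset)=\Psi_\emptyset(x)$, and the value of $Y(e_{[r]})$ at $z=1$ is a nonzero constant times $\Ch(c)$.

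Suppose that $\Ch(c)=0$. Then $Y(e_{[r]})\in\mathfrak m\Ss_{[r]}$ by (S2). So there is a $\Lambda$-linear map $h:\Kk_{r-1}\to\Ss_r$ with $h\partial(e_{[r]})=Y(e_{[r]})$. The chain map $Y-h\partial-\partial h$ takes values in the subcomplex $\Ss_{<r}$.

This subcomplex is built from the modules $\Ss_J$ with $J\ne[r]$. By (S1), some $z_j-1$ is invertible on each of them, so $\mathrm{Hom}_\Lambda(\Kk_\bullet,\Ss_J)$ is acyclic. Hence $\mathrm{Hom}_\Lambda(\Kk_\bullet,\Ss_{<r})$ is acyclic, and $Y$ is null-homotopic. But then $Y(e_\emptyset)\in\partial\Ss_1=\sum_j\Ss_{\{j\}}$, which contradicts \eqref{pole}.

\emph{Step 4: conclusion.} By Lemma~\ref{duality}, a twisted cyclic cocycle of degree $n>d$ has the form $\psi b$. It has the same periodic class as the cyclic cocycle $-\psi B$ of degree $n-2$. Step 3 shows that $p\ge d$, and $p\equiv r\equiv d$ modulo $2$. So the class of $\Ch$ contains a cyclic cocycle of degree $d$.

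Every cocycle $\varphi$ in this class satisfies $\varphi(c)=\Ch(c)\ne0$. Since $c$ has no components below degree $d$, the degree of $\varphi$ is at least $d$. If it equals $d$, then $\varphi(c_d)\ne0$, so $\varphi$ is nonzero on the one-dimensional space $H_d(\A,{}_\sigma\A)$. Hence $\varphi$ represents the fundamental Hochschild cohomology class. \hfill$\Box$

\end{document}
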